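\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}

\begin{document}

\title[Nonlocal boundary Harnack from one contact point]
{The nonlocal boundary Harnack principle from one contact point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the boundary Harnack principle of Ros-Oton and Serra for nonlocal operators in non-divergence form in arbitrary open sets.
The proof applies the definition of viscosity subsolution once, and uses no Harnack inequality, local boundedness estimate, or comparison theorem.
Its constants do not depend on the open set.

The same computation leads to a short proof that, in Lipschitz domains, the quotient of two solutions is H\"older continuous.
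\end{abstract}

\maketitle

\section{Introduction and results}

This note gives an elementary and self-contained proof of the boundary Harnack principle for nonlocal equations with bounded measurable coefficients.

For the fractional Laplacian, the principle is due to Bogdan \cite{Bog} in Lipschitz domains and to Song and Wu \cite{SW} in general open sets.
Bogdan, Kulczycki and Kwa\'snicki \cite{BKK08} showed that the constant can be taken independent of the set, and Bogdan, Kumagai and Kwa\'snicki \cite{BKK15} treated a large family of jump processes.
Ros-Oton and Serra \cite{RS} then proved the principle for the operators
\begin{equation}\label{L}
Lu(x)=\int_{\R^n}\left(\frac{u(x+y)+u(x-y)}{2}-u(x)\right)K(x,y)\,dy,
\end{equation}
where $s\in(0,1)$ and the kernel, which is merely measurable, satisfies
\begin{equation}\label{K}
K(x,y)=K(x,-y),\qquad 0<\frac{\lambda}{|y|^{n+2s}}\leq K(x,y)\leq \frac{\Lambda}{|y|^{n+2s}}.
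\end{equation}

It is their theorem that we prove here.
We call a constant \emph{universal} if it depends only on $n$, $s$, $\lambda$, $\Lambda$, and we write
\[\|u\|=\int_{\R^n}\frac{|u(x)|}{1+|x|^{n+2s}}\,dx,\qquad u^\pm=\max\{\pm u,0\}.\]

\begin{thm}\label{thm-hom}
Let $\Omega\subset\R^n$ be open and let $L$ be as in \eqref{L}-\eqref{K}.
Suppose that $u_1,u_2\in C(B_1)$ vanish in $B_1\setminus\Omega$, solve $Lu_1=Lu_2=0$ in $B_1\cap\Omega$, and satisfy
\begin{equation}\label{norm}
u_i\geq0\quad\textrm{in}\ \R^n,\qquad \|u_i\|=1.
\end{equation}
Then $C^{-1}u_2\leq u_1\leq Cu_2$ in $B_{3/4}$, with $C$ universal.
\end{thm}

As in \cite{RS}, the equations mean that $M^+(au_1+bu_2)\geq0$ in the viscosity sense for all $a,b\in\R$.
Here $M^+u=\sup_{L\in\mathcal L_0}Lu$, and $\mathcal L_0$ consists of the operators \eqref{L}-\eqref{K} whose kernel does not depend on $x$.
Theorem \ref{thm-hom} is therefore contained in the next statement, which allows small right hand sides.

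\begin{thm}\label{thm-main}
There are universal constants $\delta>0$ and $C_1$ with the following property.
Let $\Omega\subset\R^n$ be open, and suppose that $u_1,u_2\in C(B_1)$ satisfy \eqref{norm} and, for all $a,b\in\R$,
\begin{equation}\label{pb}
\left\{\begin{array}{rcll}
M^+(au_1+bu_2)&\geq&-\delta(|a|+|b|)&\textrm{in }B_1\cap\Omega,\\
u_1=u_2&=&0&\textrm{in }B_1\setminus\Omega,
\end{array}\right.
\end{equation}
in the viscosity sense. Then
\[C_1^{-1}u_2\leq u_1\leq C_1u_2\qquad\textrm{in}\ B_{3/4}.\]
\end{thm}

This is slightly stronger than \cite[Theorem 1.2]{RS}.
There, $\Omega\cap B_{1/2}$ is assumed to contain a ball, both constants depend on its radius, and the conclusion is stated in $B_{1/2}$.

We also recover \cite[Theorem 1.3]{RS}.

\begin{thm}\label{thm-Lip}
Given a Lipschitz domain $\Omega$, there are $\delta>0$, $\alpha\in(0,1)$ and $C$, depending only on $n$, $s$, $\lambda$, $\Lambda$, $\Omega$, such that any $u_1,u_2\in C(B_1)$ satisfying \eqref{norm} and \eqref{pb} obey
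\[\left\|\frac{u_1}{u_2}\right\|_{C^{0,\alpha}(\overline\Omega\cap B_{1/2})}\leq C.\]
\end{thm}

The proof of the boundary Harnack principle in \cite{RS} (see also \cite[Section 4.3]{FR}) has three stages.
First, $u_1$ is bounded from above by the half Harnack inequality for subsolutions \cite[Theorem 5.1]{CS11}.
Second, $u_2$ is bounded from below in an interior ball by the half Harnack inequality for supersolutions.
Third, a barrier, the comparison principle and a covering argument give the result.
Recently, working on hypersurfaces, Dipierro, Savin and Valdinoci \cite[Lemma 2.3]{DSV} carried out the third stage by touching a linear combination of the two functions with a paraboloid.
That is the argument closest to ours.
It takes the two pointwise bounds as hypotheses, so in the present setting it still requires the first two stages.

Our observation is that neither pointwise bound is needed.
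We touch $v=u_1-C_1u_2$ from above with a function that blows up on the boundary of a ball.
The equation at the contact point then shows that $v$ cannot be positive anywhere in $B_{3/4}$ if $\|v^-\|$ is much larger than $\|v^+\|$.
By \eqref{norm}, this is the case for large $C_1$.

The individual devices are known.
Deducing boundary Harnack from a positivity criterion for sign-changing solutions is the approach of De Silva and Savin \cite{DS} to second order equations, and a nonlocal criterion of this kind, with a pointwise hypothesis, is used in \cite{CRS}.
Touching with a negative power of the distance to a sphere is the first step in the proofs of the Harnack inequality in \cite{CS09} and of \cite[Theorem 5.1]{CS11}, where it is followed by the $L^\varepsilon$ estimate.
Using the lower bound on the kernel at a contact point goes back at least to Silvestre \cite{Sil}, and is also how \cite[Theorem 2.2]{RS} is proved.
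No result from these works is used below.

Section \ref{sec2} recalls the definition of viscosity subsolution, and Section \ref{sec3} contains the whole proof of Theorems \ref{thm-hom} and \ref{thm-main}.
The other two sections are complements: Section \ref{sec4} proves Theorem \ref{thm-Lip}, and Section \ref{sec5} covers non-symmetric kernels and drifts.

\section{Preliminaries}
\label{sec2}

Let $v$ be continuous in an open set $U$, with $\|v\|<\infty$.
The inequality $M^+v\geq-C_0$ holds in $U$ in the viscosity sense if $M^+w(x_0)\geq-C_0$ whenever $x_0\in U$ and $w$ is obtained by replacing $v$, in a neighborhood of $x_0$, with a $C^2$ function touching it from above at $x_0$; see \cite{CS09}.
Raising $w$ away from $x_0$ can only increase $M^+w(x_0)$.
Hence, for any $w$ with $\|w\|<\infty$ that is $C^2$ near $x_0\in U$,
\begin{equation}\label{visc}
w\geq v\ \textrm{ in }\R^n,\quad w(x_0)=v(x_0)\qquad\Longrightarrow\qquad M^+w(x_0)\geq-C_0.
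\end{equation}

We also compare the kernels of $\mathcal L_0$ with the weight in $\|\cdot\|$.
Let $x_0\in B_1$ and $0<r\leq1$.
Then $|y|\leq1+|x_0+y|$ for all $y$, and $1+|x_0+y|\leq3|y|/r$ for $|y|\geq r$.
Thus
\begin{equation}\label{weights}
K(y)\geq\frac{c}{1+|x_0+y|^{n+2s}},\qquad
K(y)\chi_{\{|y|\geq r\}}\leq\frac{Cr^{-n-2s}}{1+|x_0+y|^{n+2s}}.
\end{equation}
Here and in Section \ref{sec3}, $c$ and $C$ are positive universal constants that may change from line to line.

\section{Proof of Theorem \ref{thm-main}}
\label{sec3}

Everything follows from one estimate for subsolutions that may change sign.

\begin{lem}\label{lem-key}
Let $C_0\geq0$, and let $v\in C(B_1)$, with $\|v\|<\infty$, satisfy $M^+v\geq-C_0$ in $B_1\cap\{v>0\}$.
If $v(p)>0$ at some point $p\in B_{3/4}$, then
\[v(p)+\|v^-\|\leq A\bigl(\|v^+\|+C_0\bigr),\]
where $A\geq1$ is universal.
\end{lem}

\begin{proof}
Multiplying $v$ by a positive constant, we may assume $\|v^+\|+C_0=1$.
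In the ball $B=B_{1/4}(p)$, whose closure lies in $B_1$, set
\[h(x)=\tfrac1{16}-|x-p|^2,\qquad \psi=h^{-2n-2}-h(p)^{-2n-2}.\]
Then $\psi\geq0$, $\psi(p)=0$, and $\psi\to+\infty$ at $\partial B$.
So $v-\psi$ attains its maximum $t\geq v(p)>0$ at some $x_0\in B$, and $v(x_0)=t+\psi(x_0)>0$.

Let $r=h(x_0)^2$.
Since $|\nabla h|\leq1$ in $B$ and $r\leq h(x_0)/2$, the ball $B_r(x_0)$ lies in $B$, and $h\geq\sqrt r/2$ there.
Therefore
\begin{equation}\label{psi}
v(x_0)\geq v(p)+r^{-n-1}-C,\qquad |D^2\psi|\leq Ch^{-2n-4}\leq Cr^{-n-2}\ \textrm{ in }B_r(x_0).
\end{equation}

Define
\[\varphi=\begin{cases}t+\psi&\textrm{in }B_r(x_0),\\ v^+&\textrm{in }\R^n\setminus B_r(x_0).\end{cases}\]
Then $\varphi\geq v^+$ in $\R^n$, so $\varphi-v^-\geq v$ in $\R^n$, with equality at $x_0$.
Moreover, $v^-$ vanishes near $x_0$, so $\varphi-v^-$ is smooth there.
By \eqref{visc},
\begin{equation}\label{test}
M^+(\varphi-v^-)(x_0)\geq-1.
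\end{equation}

Now take any $L\in\mathcal L_0$, with kernel $K$.
By Taylor's formula, the symmetry of $K$, \eqref{weights}, and $\|v^+\|\leq1$,
\[\begin{split}
L\varphi(x_0)&\leq Cr^{-n-2}\int_{|y|<r}|y|^2K(y)\,dy+\int_{|y|\geq r}\bigl(v^+(x_0+y)-v(x_0)\bigr)K(y)\,dy\\
&\leq Cr^{-n-2s}-c\,r^{-2s}v(x_0),\\
Lv^-(x_0)&=\int_{\R^n}v^-(x_0+y)K(y)\,dy\geq c\,\|v^-\|.
\end{split}\]
We subtract, take the supremum over $L$, and use \eqref{test} and $r\leq1$.
This gives
\[r^{-2s}v(x_0)+\|v^-\|\leq Cr^{-n-2s}.\]
Inserting the lower bound for $v(x_0)$ from \eqref{psi}, and using $r\leq1$ again,
\begin{equation}\label{final}
v(p)+\|v^-\|\leq Cr^{-n-2s}-r^{-n-1-2s}.
\end{equation}
The right hand side is negative for $r<1/C$, and at most $C^{n+1+2s}$ for $r\geq1/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let
\[C_1=2A+1,\qquad \delta=\frac1{1+C_1},\qquad v=u_1-C_1u_2.\]
By \eqref{pb}, the set $B_1\cap\{v>0\}$ is contained in $\Omega$, and $M^+v\geq-1$ in it.
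Since $v^+\leq u_1$ and $v^-\geq C_1u_2-u_1$, we have $\|v^+\|\leq1$ and $\|v^-\|\geq2A$.
If $v(p)>0$ for some $p\in B_{3/4}$, Lemma \ref{lem-key} would give $v(p)+2A\leq2A$, which is absurd.
Hence $u_1\leq C_1u_2$ in $B_{3/4}$.
Exchanging $u_1$ and $u_2$ gives the other inequality.
\end{proof}

\begin{rem}
Both half Harnack inequalities used in \cite{RS} follow from Lemma \ref{lem-key}.
For subsolutions, discard the term $\|v^-\|$.
For a supersolution $u\geq0$, take $v=m-u$ with $m>u(p)$, as in Lemma \ref{lem-growth} below.
As in \cite{RS}, and unlike in \cite{CS09,CS11}, no uniformity as $s\to1$ is claimed.
\end{rem}

\section{Proof of Theorem \ref{thm-Lip}}
\label{sec4}

We use only one property of the Lipschitz domain $\Omega$: there is $\varrho\in(0,1)$ such that, for all $x\in\Omega\cap B_{1/2}$ and $0<r\leq\frac14$,
\begin{equation}\label{P}
\Omega\cap B_r(x)\ \textrm{ contains a ball of radius }\varrho r.
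\end{equation}
In this section $c$ and $C$ may also depend on $\varrho$.
The functions $u_1,u_2$ satisfy \eqref{norm} and \eqref{pb}, with $\delta\leq1/(1+C_1)$.

Set
\[T_{x,r}(f)=\int_{\R^n}\frac{f(z)}{r^{n+2s}+|z-x|^{n+2s}}\,dz.\]
Applied to $v(x+r\,\cdot)$, Lemma \ref{lem-key} says the following.
If $v\in C(B_r(x))$ satisfies $M^+v\geq-C_0$ in $B_r(x)\cap\{v>0\}$, and $v(p)>0$ at some $p\in B_{r/2}(x)$, then
\begin{equation}\label{scaled}
r^{-2s}v(p)+T_{x,r}(v^-)\leq A\bigl(T_{x,r}(v^+)+C_0\bigr).
\end{equation}

Fix $x\in\Omega\cap B_{1/2}$, and for $k\geq2$ write
\[r_k=2^{-k},\qquad T_k=T_{x,r_k}(u_2).\]
We first show that $T_k$ grows geometrically.
This replaces the homogeneous subsolution in cones constructed in \cite{RS}.
A growth estimate of the same type, for integrals over annuli, appears in \cite[Lemma 3.1]{DSV}.

\begin{lem}\label{lem-growth}
If $\delta$ is smaller than a universal constant, then $u_2>0$ in $\Omega\cap B_1$, $T_2\geq c$, and
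\[T_{k+1}\geq(1+\gamma)T_k\qquad\textrm{for all }k\geq2,\]
where $\gamma\in(0,1]$ depends only on $n$, $s$, $\lambda$, $\Lambda$, $\varrho$.
\end{lem}

\begin{proof}
Since $\|u_2\|=1$, there is a universal $c_0>0$ such that $T_{y,r}(u_2)\geq c_0$ whenever $B_r(y)\subset B_1$.
In particular, $T_2\geq c_0$.
Assume $A\delta\leq c_0/2$.

Let $B_r(y)\subset\Omega\cap B_1$, $p\in B_{r/2}(y)$, and $m>u_2(p)$.
We apply \eqref{scaled} in $B_r(y)$ to $v=m-u_2$.
As $v^+\leq m$, $v^-\geq u_2-m$, and $T_{y,r}(1)=Cr^{-2s}$, we get $T_{y,r}(u_2)\leq Cmr^{-2s}+A\delta$.
Absorbing $A\delta$ and letting $m\downarrow u_2(p)$, we find
\[u_2\geq c\,r^{2s}\,T_{y,r}(u_2)>0\qquad\textrm{in }B_{r/2}(y).\]

By \eqref{P}, we can choose $B_r(y)\subset\Omega\cap B_{r_k}(x)$ with $r=\varrho r_k$.
Then $T_{y,r}(u_2)\geq cT_k$, so $u_2\geq c\,r_k^{2s}T_k$ in a ball of radius $\varrho r_k/2$ inside $B_{r_k}(x)$.
The weight defining $T_{k+1}$ exceeds the one defining $T_k$ everywhere, and by at least $c\,r_k^{-n-2s}$ in $B_{r_k}(x)$.
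Hence $T_{k+1}-T_k\geq cT_k$.
\end{proof}

As in \cite{RS}, we now trap $u_1/u_2$ in a sequence of shrinking intervals.
Since $x$ is an arbitrary point of $\Omega\cap B_{1/2}$, no separate interior estimate is needed.

\begin{proof}[Proof of Theorem \ref{thm-Lip}]
Take $\delta$ as in Lemma \ref{lem-growth}, and let
\[\eta=\frac1{8A},\qquad\varepsilon=\frac{\eta\gamma}{6},\qquad \ell_k=C_1(1-\varepsilon)^{k-k_0},\]
with $k_0\geq2$ fixed below.
For $k\geq k_0$ we construct intervals $[m_k,\bar m_k]\subset[0,C_1]$ of length $\ell_k$ such that the error
\[e_k=(m_ku_2-u_1)^++(u_1-\bar m_ku_2)^+\]
satisfies
\begin{equation}\label{ind}
e_k=0\ \textrm{ in }B_{r_k}(x),\qquad E_k:=1+\int_{\R^n}\frac{e_k(z)}{|z-x|^{n+2s}}\,dz\leq\eta\,\ell_kT_k.
\end{equation}

We start with the interval $[0,C_1]$.
Then $e_{k_0}\leq u_1$, and $e_{k_0}=0$ in $B_{3/4}$ by Theorem \ref{thm-main}.
So $E_{k_0}\leq C$, whatever $k_0$ is.
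By Lemma \ref{lem-growth} we can fix $k_0$, independently of $x$, so that \eqref{ind} holds for $k=k_0$.

Assume \eqref{ind} for some $k$, and consider the two functions
\[(m_k+\varepsilon\ell_k)u_2-u_1\qquad\textrm{and}\qquad u_1-(\bar m_k-\varepsilon\ell_k)u_2.\]
Their sum is $-(1-2\varepsilon)\ell_ku_2\leq-\frac12\ell_ku_2$.
Thus one of them, which we call $v$, satisfies
\[T_{x,r_k}(v^-)\geq\tfrac14\ell_kT_k.\]
By \eqref{pb}, $M^+v\geq-1$ in $B_1\cap\{v>0\}$.
Also $v^+\leq e_k+\varepsilon\ell_ku_2$, so
\[A\bigl(T_{x,r_k}(v^+)+1\bigr)\leq A\bigl(E_k+\varepsilon\ell_kT_k\bigr)\leq\tfrac14\ell_kT_k.\]
In view of \eqref{scaled}, this forces $v\leq0$ in $B_{r_{k+1}}(x)$.

Define $[m_{k+1},\bar m_{k+1}]$ by moving the endpoint that corresponds to $v$ inwards by $\varepsilon\ell_k$, and keeping the other one.
Then $e_{k+1}=0$ in $B_{r_{k+1}}(x)$.
Outside this ball, $e_{k+1}\leq e_k+\varepsilon\ell_ku_2$, and $|z-x|^{-n-2s}$ is at most twice the weight defining $T_{k+1}$.
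By Lemma \ref{lem-growth} and the choice of $\varepsilon$,
\[E_{k+1}\leq E_k+2\varepsilon\ell_kT_{k+1}\leq\Bigl(\frac{\eta}{1+\gamma}+2\varepsilon\Bigr)\ell_kT_{k+1}\leq\eta(1-\varepsilon)\ell_kT_{k+1}.\]
This is \eqref{ind} for $k+1$.

Let $2^{-\alpha}=1-\varepsilon$.
By \eqref{ind}, the oscillation of $u_1/u_2$ in $\Omega\cap B_{r_k}(x)$ is at most $\ell_k\leq Cr_k^\alpha$ for all $k\geq k_0$.
Since $0\leq u_1/u_2\leq C_1$ in $\Omega\cap B_{3/4}$, it follows that
\[\left|\frac{u_1}{u_2}(z)-\frac{u_1}{u_2}(x)\right|\leq C|z-x|^\alpha\qquad\textrm{for all }x,z\in\Omega\cap B_{1/2}.\]
The quotient therefore extends to $\overline\Omega\cap B_{1/2}$ with the same bounds.
\end{proof}

\section{Non-symmetric kernels and drift terms}
\label{sec5}

The extensions in \cite[Section 5]{RS} follow in the same way.
Let $s\in[\frac12,1)$, and let $\widetilde M^+$ be the supremum of the operators
\[\tilde Lu(x)=\int_{\R^n}\bigl(u(x+y)-u(x)-\nabla u(x)\cdot y\,\chi_{B_1}(y)\bigr)K(y)\,dy+\mathbf b\cdot\nabla u(x),\]
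where $K$ obeys the two bounds in \eqref{K} but need not be even, and
\begin{equation}\label{drift}
|\mathbf b|+r^{2s-1}\left|\int_{B_1\setminus B_r}yK(y)\,dy\right|\leq\beta\qquad\textrm{for all }r\in(0,1).
\end{equation}

\begin{thm}
For $s\in[\frac12,1)$, Theorems \ref{thm-main} and \ref{thm-Lip} hold with $\widetilde M^+$ in place of $M^+$, with constants that depend also on $\beta$.
\end{thm}

\begin{proof}
In the proof of Lemma \ref{lem-key}, the formula for $\tilde Lv^-(x_0)$ is unchanged, because $v^-$ vanishes near $x_0$.
The bound for $\tilde L\varphi(x_0)$ acquires the extra term
\[\left(\mathbf b-\int_{B_1\setminus B_r}yK(y)\,dy\right)\cdot\nabla\psi(x_0)\leq\beta r^{1-2s}\cdot Cr^{-n-3/2}.\]
The right hand side of \eqref{final} becomes $Cr^{-n-1/2-2s}-r^{-n-1-2s}$, which is still bounded above.
So Lemma \ref{lem-key} holds.

Rescaling a ball of radius $R\leq1$ to $B_1$ replaces $K$ and $\mathbf b$ by
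\[R^{n+2s}K(R\,\cdot)\qquad\textrm{and}\qquad R^{2s-1}\left(\mathbf b-\int_{B_1\setminus B_R}yK(y)\,dy\right).\]
These satisfy \eqref{drift} with $3\beta$ in place of $\beta$.
Hence \eqref{scaled} holds too, if we take for $A$ the constant corresponding to $3\beta$.
The remaining arguments use the equation only through Lemma \ref{lem-key} and \eqref{scaled}.
\end{proof}

\end{document}
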